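\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\AB}{\mathrm{A}\to\mathrm{B}}
\newcommand{\BA}{\mathrm{B}\to\mathrm{A}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PQ}{\bm{P}_{\mathcal{Q}}}
\newcommand{\PH}{\bm{P}_{\mathcal{H}}}
\newcommand{\ato}{\overset{\mathrm{a.s.}}{\to}}

\begin{document}

\title{On the Convergence of Orthogonal/Vector AMP in Finite-Sized Systems: A Sharp Stability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The state evolution recursions for Bayes-optimal orthogonal/vector approximate message-passing (AMP) are known to converge. That result lets the system size tend to infinity before the number of iterations. This paper proves the convergence of the algorithm itself, run forever on one sufficiently large system with a right-orthogonally invariant sensing matrix. For almost every noise variance, the outcome is decided by an explicit constant $\kappa<1$. If $\kappa>-1$, the messages converge geometrically with constants independent of the system size, and state evolution holds uniformly over all iterations. This is the case for all admissible priors when the normalized spectrum has second moment below $10$. If $\kappa<-1$, the algorithm is unstable, and damping one scalar message by a factor below $2/(1-\kappa)$ restores convergence. An example shows that the undamped algorithm can depart from state evolution in every large system, although state evolution has a unique fixed point.
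\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, orthogonal/vector approximate message-passing, finite-sized systems, state evolution, damping, strong asymptotic freeness.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
\IEEEPARstart{S}{uppose} that a signal $\bm x\in\mathbb R^N$ with a known prior is to be estimated from
\begin{equation}\label{model}
\bm y=\bm A\bm x+\bm w,
\end{equation}
where the sensing matrix $\bm A\in\mathbb R^{M\times N}$ is known and the noise $\bm w$ has variance $\sigma^2$ per element. The large system limit is $N\to\infty$ with $\delta=M/N\in(0,1]$ fixed.

Orthogonal approximate message-passing (OAMP)~\cite{Ma17}, also known as vector AMP~\cite{Rangan19}, is a standard algorithm for (\ref{model}) when $\bm A$ is right-orthogonally invariant. State evolution describes any fixed number of its iterations in the large system limit~\cite{Rangan19,Takeuchi20}. Takeuchi~\cite{Takeuchi22} proved that the state evolution recursions for Bayes-optimal OAMP always converge to a fixed point (FP). Liu, Huang, and Kurkoski~\cite{Liu22} developed the same sufficient-statistic principle for memory AMP. These results, like the recent treatment in \cite[Appendix A]{Tan26}, take $N\to\infty$ first and the number of iterations $t\to\infty$ second. They do not say whether the algorithm converges on a given system, and \cite{Takeuchi22} explicitly leaves that question aside.

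Finite-sample analyses extend the time horizon but do not make it infinite. Concentration inequalities cover $o(\log N/\log\log N)$ iterations of AMP~\cite{Rush18} and have been extended to vector AMP~\cite{Cademartori23}. For Gaussian matrices, Li and Wei~\cite{Li22,Li24} reach up to $N/\mathrm{polylog}(N)$ iterations in specific models.

Convergence at fixed $N$ is known under strong convexity assumptions~\cite{Gerbelot20}, which exclude Bayes-optimal denoisers for sparse or discrete priors. Without convexity, the closest work is by Celentano, Fan, and Mei~\cite{Celentano23} on $\mathbb Z_2$-synchronization in Gaussian noise. They proved that the Jacobian of AMP at its FP has spectral radius below one, which gives a basin of attraction of uncontrolled size. They obtained convergence from the actual initialization for sufficiently strong signals. Local convexity of the Thouless--Anderson--Palmer free energy~\cite{Celentano23,Celentano24,Celentano23b} gives convergence more widely for Gaussian matrices, provided that AMP is replaced by a descent method after finitely many iterations.

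Two mechanisms of instability are familiar from statistical physics. One is the de Almeida--Thouless instability, which governs the distance between successive iterates when $N\to\infty$ is taken first~\cite{Bolthausen14,Cakmak19}. The other is the growth of a mismatch between the variance message and the true error. Caltagirone, Krzakala, and Zdeborov\'a~\cite{Caltagirone14} found it by linearizing state evolution for AMP with non-zero mean matrices, and observed that damping mitigates it. Akrout~\cite{Akrout26} recently used a loop-gain analysis to design damping for vector AMP. This paper proves that, apart from marginal cases, these two mechanisms account for all obstacles to the convergence of Bayes-optimal OAMP in large finite systems.

\subsection{Contributions}
There are three contributions. They involve two constants evaluated at the limit of state evolution: the slope $\rho$ of the state evolution map and the gain $\kappa$ of the loop formed by the variance messages.

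The first is a convergence theorem at fixed $N$ (Theorem~\ref{thm_main}). If $\rho<1$ and $\kappa>-1$, conventional Bayes-optimal OAMP converges geometrically from its usual initialization, with constants independent of $N$. State evolution then holds uniformly in $t$, so that the limits $N\to\infty$ and $t\to\infty$ commute. No convexity, no high or low signal-to-noise ratio, and no uniqueness of the FP is assumed.

The second is that these conditions are mild (Proposition~\ref{prop_constants} and Corollary~\ref{cor_damping}). We have $\rho<1$ for almost every $\sigma^2$, and $\kappa$ has a lower bound that does not depend on the prior. For example, $\kappa>-1$ holds for i.i.d.\ Gaussian matrices with $\delta>1/9$. For any spectrum, an explicit damping of one scalar removes the condition on $\kappa$ without changing state evolution.

The third is a converse (Theorems~\ref{thm_unstable} and \ref{thm_example}). The threshold on the damping factor is sharp. Moreover, there is a model satisfying the assumptions of \cite{Takeuchi22} in which undamped OAMP almost surely departs from state evolution for all large $N$. Thus the theorem of \cite{Takeuchi22} has no unconditional version that is uniform in time.

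\subsection{Organization}
Section~\ref{sec2} collects scalar identities and Section~\ref{sec3} defines the algorithm. Section~\ref{sec4} presents the convergence theorem. Section~\ref{sec5} treats damping and the converse, and Section~\ref{sec6} concludes. The longer proofs are in the appendices.

\subsection{Notation}
For $\bm a,\bm b\in\mathbb R^N$, let $\langle\bm a\rangle=N^{-1}\sum_na_n$, $\langle\bm a,\bm b\rangle=N^{-1}\bm a^\T\bm b$, and $\|\bm a\|_N^2=\langle\bm a,\bm a\rangle$. Scalar functions and products act on vectors element-wise. For matrices, $\|\cdot\|$ is the operator norm and $\tr$ is the trace divided by the dimension. A statement holds \emph{eventually} if, almost surely, it holds for all sufficiently large $N$. The symbol $o_P(1)$ denotes a term that vanishes in probability. The deterministic constants $C$ and $L$ may change from line to line.

\section{Preliminaries}\label{sec2}
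\subsection{Scalar Measurement Model}
Let $X$ have zero mean and unit variance, and let $S=X+\sqrt uZ$ with an independent standard Gaussian $Z$. Write $\mathsf p(s;u)$ for the density of $S$ and $\psi=\mathsf p'/\mathsf p$ for its score. For functions of $(s;u)$, primes denote derivatives in $s$ and a dot denotes the derivative in $u$. The Bayes-optimal denoiser and its mean-square error (MSE) are
\[
f(s;u)=\E[X|S=s]=s+u\psi(s;u),\qquad \mathrm{mmse}(u)=u-u^2J(u),
\]
where $J(u)=\E[\psi(S;u)^2]$. In this section, $f(\cdot;u)$ is assumed to be Lipschitz-continuous and nonlinear for each $u>0$. The heat equation $\dot{\mathsf p}=\mathsf p''/2$ gives
\begin{equation}\label{heat}
\dot\psi=\psi''/2+\psi\psi'.
\end{equation}

\begin{lemma}\label{lem_regular}
Locally uniformly in $u>0$, the functions $\psi'$, $\psi''$, and $\psi'''$ are bounded, and $\psi$, $\dot\psi$, and $\dot\psi'$ grow at most linearly in $s$.
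\end{lemma}
\begin{IEEEproof}
Let $\mu_{a,u}$ be the probability measure proportional to $e^{ax-x^2/(2u)}P_X(dx)$, which is the posterior at $s=au$. Fix $u_0$, and let $m(a)$ be the mean of $\mu_{a,u_0}$. Its variance $m'(a)$ is at most some $L_0$ by the Lipschitz assumption. Hence the cumulant generating function of $\mu_{a,u_0}$ has second derivative at most $L_0$, and $\mu_{a,u_0}(|x-m(a)|>t)\le2e^{-t^2/(2L_0)}$.

Let $\gamma=(2u_0)^{-1}-(2u)^{-1}$ satisfy $|\gamma|\le(8L_0)^{-1}$. Reweighting $\mu_{a,u_0}$ by $e^{\gamma(x-m(a))^2}$ gives $\mu_{a-2\gamma m(a),u}$. The normalizing constant is at least $e^{-1/8}$ by Jensen's inequality, and $a\mapsto a-2\gamma m(a)$ maps onto $\mathbb R$. Therefore each central moment of $\mu_{a,u}$ is bounded uniformly in $a$ and in such $u$. Since $u^jf^{(j)}$ is the $(j+1)$th posterior cumulant, the first claim follows. The second follows from the first and (\ref{heat}).
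\end{IEEEproof}

We shall use the following continuity principle. Let $\varphi(s;u)$ be continuous and of at most linear growth in $s$, locally uniformly in $u$. Let $\bm s$ range over vectors whose empirical distributions are uniformly square integrable. Then, uniformly in $\bm s$ and $N$,
\begin{equation}\label{continuity}
\|\varphi(\tilde{\bm s};\tilde u)-\varphi(\bm s;u)\|_N\to0\quad\hbox{as}\quad\|\tilde{\bm s}-\bm s\|_N+|\tilde u-u|\to0.
\end{equation}
Indeed, uniform continuity handles the coordinates where $s_n$ is bounded and $\tilde s_n-s_n$ is small. The other coordinates form a small fraction, and so they carry a small part of $\|\bm s\|_N^2$ and $\|\tilde{\bm s}\|_N^2$.

\subsection{Properties of the Bayes-Optimal Denoiser}
With all functions evaluated at $(S;u)$, define
\[
\phi_\rB(u)=\frac1J-u,\qquad
\alpha_\rB(u)=\frac{\E[(\psi')^2]}{J^2}-1,\qquad
\beta(u)=\frac{\E[\dot\psi']}{J^2}-1.
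\]
The function $\beta$ is the response of the extrinsic variance to a change of the postulated noise variance when the true noise variance stays fixed.

\begin{lemma}\label{lem_B}
We have $0<\phi_\rB<1$, $\phi_\rB'=\alpha_\rB>0$, and
\begin{equation}\label{beta}
\beta=\alpha_\rB-\frac{\E[\psi''']}{2J^2}
=\frac{\alpha_\rB-1}2+\frac{\E[\psi^4]}{6J^2}
=\frac{\mathrm{Var}(\psi'-\psi^2/3)}{2J^2}-\frac19.
\end{equation}
\end{lemma}
\begin{IEEEproof}
All moments of $\psi=-u^{-1/2}\E[Z|S]$ are finite. Integration by parts gives $\E[\psi\varphi]=-\E[\varphi']$. Taking $\varphi=\psi,\psi^3,\psi''$, and $\psi\psi'$ yields
\begin{equation}\label{parts}
\E[\psi']=-J,\qquad \E[\psi^2\psi']=-\tfrac13\E[\psi^4],\qquad
\E[\psi''']=-\E[\psi\psi'']=\E[(\psi')^2]-\tfrac13\E[\psi^4].
\end{equation}
By (\ref{heat}), $\E[\dot\psi']=\E[(\psi')^2]-\E[\psi''']/2$, which gives the first two expressions in (\ref{beta}). The third holds because $\psi'-\psi^2/3$ has mean $-4J/3$ and second moment $\E[(\psi')^2]+\E[\psi^4]/3$.

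Differentiating $J=-\E[\psi'(X+\sqrt uZ;u)]$ gives $dJ/du=-\E[\dot\psi']-\E[\psi''']/2=-\E[(\psi')^2]$. Hence $\phi_\rB'=\alpha_\rB$. Since $\psi$ is nonlinear, $\alpha_\rB=\mathrm{Var}(\psi')/J^2>0$, and the Cauchy--Schwarz inequality for $\E[S\psi]=-1$ gives $J>1/(1+u)$. Finally, $\mathrm{mmse}(u)>0$ gives $J<1/u$.
\end{IEEEproof}

\subsection{Properties of the Linear Filter}
Let $\Lambda\ge0$ be a bounded, non-constant random variable with $\E[\Lambda]=1$. Put $a_v=\Lambda/(\sigma^2+v\Lambda)$ and
\[
c(v)=\E[a_v],\qquad\phi_\rA(v)=\frac1{c(v)}-v,\qquad\alpha_\rA(v)=\frac{\E[a_v^2]}{c(v)^2}-1.
\]

\begin{lemma}\label{lem_A}
We have $\phi_\rA(0)=\sigma^2$, $\phi_\rA'=\alpha_\rA$, and $0<\alpha_\rA(v)\le\min\{\phi_\rA(v)/v,\ \E[\Lambda^2]-1\}$ for $v>0$.
\end{lemma}
\begin{IEEEproof}
The identity $\partial_va_v=-a_v^2$ gives $\phi_\rA'=\alpha_\rA$, which is positive because $a_v$ is not constant. The first upper bound follows from $a_v\le1/v$. The second follows from $\alpha_\rA(0)=\E[\Lambda^2]-1$ and $\alpha_\rA'=2\{\E[a_v^2]^2-\E[a_v]\E[a_v^3]\}/c^3\le0$.
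\end{IEEEproof}

\section{Bayes-Optimal OAMP}\label{sec3}
\subsection{Module A (Linear Estimation)}
The algorithm starts from $\bm x_{\BA,0}=\bm0$ and $v_0=1$. Let $\bm\lambda\in\mathbb R^N$ list the eigenvalues of $\bm A^\T\bm A$, and put $c_N(v)=\langle\bm\lambda/(\sigma^2+v\bm\lambda)\rangle$. Module A sends the extrinsic mean and variance of the linear minimum MSE filter,
\begin{equation}\label{moduleA}
\bm x_{\AB,t}=\bm x_{\BA,t}+\frac{\bm A^\T(\sigma^2\bm I+v_t\bm A\bm A^\T)^{-1}(\bm y-\bm A\bm x_{\BA,t})}{c_N(v_t)},\qquad
u_t=\frac1{c_N(v_t)}-v_t.
\end{equation}

\subsection{Module B (Nonlinear Estimation)}
Module B outputs the estimate $\hat{\bm x}_{t+1}=f(\bm x_{\AB,t};u_t)$. With $J_t=-\langle\psi'(\bm x_{\AB,t};u_t)\rangle$, its extrinsic messages are
\begin{equation}\label{moduleB}
\bm x_{\BA,t+1}=\bm x_{\AB,t}+\frac{\psi(\bm x_{\AB,t};u_t)}{J_t},\qquad
\hat v_{t+1}=\frac1{J_t}-u_t.
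\end{equation}
In terms of the Onsager coefficient $\xi_t=\langle f'(\bm x_{\AB,t};u_t)\rangle=1-u_tJ_t$, these are the usual updates $(\hat{\bm x}_{t+1}-\xi_t\bm x_{\AB,t})/(1-\xi_t)$ and $u_t\xi_t/(1-\xi_t)$. See also \cite{Wadayama26} for a formulation through the score.

\subsection{Variance Damping}
Let $\Lambda$ follow the limiting eigenvalue distribution. The state evolution recursions are
\begin{equation}\label{SE}
\bar u_t=\phi_\rA(\bar v_t),\qquad\bar v_{t+1}=\phi_\rB(\bar u_t),\qquad\bar v_0=1.
\end{equation}
For a damping factor $\theta\in(0,1]$, the variance passed to module A is
\begin{equation}\label{damping}
v_{t+1}=\theta\hat v_{t+1}+(1-\theta)(v_t+\bar v_{t+1}-\bar v_t).
\end{equation}
The choice $\theta=1$ is conventional Bayes-optimal OAMP. For $\theta<1$, only the deviation of the variance message from its prediction is damped. The mean messages are never damped. We say that the algorithm \emph{breaks down} if some $v_t$ or $J_t$ is not positive.

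\section{Theoretical Analysis}\label{sec4}
\subsection{State Evolution}
Throughout, $\bm x$, $\bm A$, and $\bm w$ are independent.

\begin{assumption}\label{as1}
The elements of $\bm x$ are independent copies of $X$, where $\E[X]=0$, $\E[X^2]=1$, and some moment of order greater than two is finite.
\end{assumption}

\begin{assumption}
In the singular-value decomposition $\bm A=\bm U\bm\Sigma\bm V^\T$, the matrix $\bm V$ is Haar orthogonal and independent of $(\bm U,\bm\Sigma)$. The norm $\|\bm A\|$ is eventually bounded by a constant. The empirical distribution of $\bm\lambda$ converges almost surely to the law of a non-constant $\Lambda$ with $\E[\Lambda]=1$.
\end{assumption}

\begin{assumption}
The law of $\bm w$ is orthogonally invariant, its elements have bounded moments of some order greater than two, and $M^{-1}\bm w^\T\bm w\ato\sigma^2>0$.
\end{assumption}

\begin{assumption}\label{as4}
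For each $u>0$, the denoiser $f(\cdot;u)$ is Lipschitz-continuous and nonlinear.
\end{assumption}

These are the assumptions of \cite{Takeuchi22} for the Bayes-optimal algorithm, together with a bound on $\|\bm A\|$ and the exclusion of the trivial spectrum $\Lambda\equiv1$. Assumption~\ref{as4} covers all bounded priors and the Bernoulli-Gaussian prior.

By Lemmas~\ref{lem_B} and \ref{lem_A}, $\phi_\rB\circ\phi_\rA$ is strictly increasing and maps $[0,1]$ into $(0,1)$. Hence $\bar v_t$ and $\bar u_t$ decrease strictly to positive limits $v_*$ and $u_*$. This is the convergence established in \cite{Takeuchi22}. The limits satisfy $1/J(u_*)=1/c(v_*)=u_*+v_*$.

Define the errors $\bm q_t=\bm x_{\BA,t}-\bm x$, $\bm h_t=\bm x_{\AB,t}-\bm x$, and $\bm b_t=\bm V^\T\bm q_t$. Let $\tilde{\bm w}\in\mathbb R^N$ be $\bm U^\T\bm w$ padded with independent $\mathcal N(0,\sigma^2)$ elements. The padding does not enter the algorithm. The following known result is our starting point.

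\begin{theorem}[Finite Horizon \cite{Rangan19,Takeuchi20,Takeuchi21,Takeuchi22}]\label{thm_SE}
Under Assumptions~\ref{as1}--\ref{as4}, the following hold almost surely for each fixed $T$ as $N\to\infty$.
\begin{itemize}
\item We have $v_t\to\bar v_t$, $u_t\to\bar u_t$, and $\langle\bm q_s,\bm h_t\rangle\to0$ for $s,t\le T$.
\item The empirical distributions of the rows of $(\bm x,\bm h_0,\ldots,\bm h_T)$ and $(\bm\lambda,\tilde{\bm w},\bm b_0,\ldots,\bm b_T)$ converge, weakly and with second moments, to the laws of $(X,H_0,\ldots,H_T)$ and $(\Lambda,\tilde W,B_0,\ldots,B_T)$.
\end{itemize}
Here $\tilde W\sim\mathcal N(0,\sigma^2)$ is independent of $\Lambda$. The sequences $\{H_t\}$ and $\{B_t\}$ are centered Gaussian and independent of $X$ and of $(\Lambda,\tilde W)$, respectively, with
\begin{equation}\label{covariance}
\E[H_sH_t]=\bar u_{\max\{s,t\}},\qquad\E[B_sB_t]=\bar v_{\max\{s,t\}}.
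\end{equation}
\end{theorem}

The covariance (\ref{covariance}) is from \cite[Theorem 3]{Takeuchi22}. It is positive definite because both sequences decrease strictly. The cited results concern $\theta=1$. They extend to $\theta<1$, since (\ref{continuity}), (\ref{damping}), and induction show that the damped and undamped messages differ by $o(1)$ at each fixed $t$.

\subsection{Convergence in Finite-Sized Systems}
From now on, $\alpha_\rA$, $\alpha_\rB$, $\beta$, and $J$ without arguments are evaluated at $v_*$ or $u_*$. Define
\begin{equation}\label{constants}
\rho=\alpha_\rA\alpha_\rB,\qquad\kappa=\alpha_\rA\beta,\qquad\kappa_\theta=1-\theta(1-\kappa).
\end{equation}

\begin{proposition}\label{prop_constants}
We always have $0<\rho\le1$ and
\[
-\frac{\E[\Lambda^2]-1}9\le-\frac{\alpha_\rA}9\le\kappa<\frac{1+\rho}2.
\]
For fixed laws of $X$ and $\Lambda$, we have $\rho<1$ for Lebesgue-almost every $\sigma^2>0$.
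\end{proposition}
\begin{IEEEproof}
The slope of $\phi_\rB\circ\phi_\rA$ at $v_*$ is $\rho$, so that
\begin{equation}\label{ratio}
\rho=\lim_{t\to\infty}\frac{\bar v_{t+1}-v_*}{\bar v_t-v_*}\le1.
\end{equation}
The lower bounds on $\kappa$ follow from the last expression in (\ref{beta}) and Lemma~\ref{lem_A}. The posterior variance is positive, so $\psi'>-1/u_*$. Thus (\ref{parts}) gives $\E[\psi^4]/(3J^2)<1/(u_*J)=1+v_*/u_*$. By (\ref{beta}), $\beta<(\alpha_\rB+v_*/u_*)/2$. The upper bound now follows from $\alpha_\rA\le u_*/v_*$.

The function $\phi_\rB(\phi_\rA(v))-v$ is continuously differentiable in $(v,\sigma^2)$ and has a positive derivative in $\sigma^2$. Its zero set is therefore covered by countably many graphs of $C^1$ functions $v\mapsto\sigma^2(v)$. A FP with slope one is a critical point of such a function. The critical values form a null set by Sard's theorem.
\end{IEEEproof}

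\begin{theorem}[Finite-Size Convergence]\label{thm_main}
Suppose that Assumptions~\ref{as1}--\ref{as4} hold, that $\rho<1$, and that $\theta(1-\kappa)<2$. Let $\max\{\sqrt\rho,|\kappa_\theta|\}<r<1$. Then there is a deterministic constant $C$ for which the following hold.
\begin{itemize}
\item Eventually, the algorithm never breaks down, and its messages converge as $t\to\infty$ to a FP $(\bm x_{\BA,\infty},v_\infty)$ of undamped OAMP, with estimate $\hat{\bm x}_\infty$. For all $t\ge0$,
\begin{equation}\label{geometric}
\|\bm x_{\BA,t}-\bm x_{\BA,\infty}\|_N+|v_t-v_\infty|+\|\hat{\bm x}_{t+1}-\hat{\bm x}_\infty\|_N\le Cr^t.
\end{equation}
\item State evolution holds uniformly in time:
\begin{equation}\label{uniform}
\sup_{t\ge0}\Big\{|v_t-\bar v_t|+\big|\|\hat{\bm x}_{t+1}-\bm x\|_N^2-\mathrm{mmse}(\bar u_t)\big|\Big\}\ato0.
\end{equation}
In particular, $\|\hat{\bm x}_\infty-\bm x\|_N^2\ato\mathrm{mmse}(u_*)$.
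\item For each $t$, $\|\bm x_{\BA,t}-\bm x_{\BA,\infty}\|_N^2\ato\bar v_t-v_*$. Consequently, (\ref{geometric}) cannot hold with any $r<\sqrt\rho$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_main}.
\end{IEEEproof}

For $\theta=1$, the conditions read $\rho<1$ and $\kappa>-1$. The bound (\ref{geometric}) shows that $O(\log(1/\varepsilon))$ iterations compute an exact FP to accuracy $\varepsilon$, however small $\varepsilon$ is relative to $1/N$.

\subsection{Local Response}
One iteration of OAMP need not be a contraction, even near its FP. The proof instead treats the variance message as an external input and shows that the rest of the algorithm forgets perturbations. Write (\ref{moduleA}) and (\ref{moduleB}) as
\[
\bm q_{t+1}=F(\bm q_t,v_t),\qquad\hat v_{t+1}=G(\bm q_t,v_t),
\]
and define the convex set $\cU=\cU_{T,\epsilon}=\{(\bm q,v):\|\bm q-\bm q_T\|_N\le\epsilon,\ |v-v_*|\le\epsilon\}$.

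\begin{proposition}\label{prop_response}
Suppose that Assumptions~\ref{as1}--\ref{as4} hold and $\rho<1$. Let $r\in(\sqrt\rho,1)$ and $\eta>0$. There are deterministic $C,\epsilon,T_0>0$ such that, for each $T\ge T_0$, the following holds eventually, simultaneously for all $n\ge0$ and all points $z_j,z_j'\in\cU$, $0\le j\le n$.

Write $z_j-z_j'=(\Delta\bm q_j,\Delta v_j)$. Put $\bm e_0=\Delta\bm q_0$ and $\bm e_j=\Delta\bm q_j-F(z_{j-1})+F(z'_{j-1})$ for $j\ge1$. Then
\begin{align}
\|F(z_n)-F(z_n')\|_N&\le C\sum_{j=0}^nr^{n-j}\big(\|\bm e_j\|_N+|\Delta v_j|\big),\label{responseF}\\
|G(z_n)-G(z_n')-\kappa\Delta v_n|&\le\sum_{j=0}^nr^{n-j}\big(C\|\bm e_j\|_N+\eta|\Delta v_j|\big).\label{responseG}
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_response}.
\end{IEEEproof}

The radius $\epsilon$ depends on neither $N$ nor $T$, and the points $z_j,z_j'$ may depend on $\bm A$ in any way. These two properties allow us to pass from a finite horizon to an infinite one.

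\section{Optimization}\label{sec5}
\subsection{Damping}
\begin{corollary}\label{cor_damping}
Suppose that Assumptions~\ref{as1}--\ref{as4} hold and that $\theta\in(0,1]$ satisfies
\[
\theta<\frac{18}{8+\E[\Lambda^2]}.
\]
Then the conclusions of Theorem~\ref{thm_main} hold for almost every $\sigma^2$. In particular, they hold for almost every $\sigma^2$ without damping if $\E[\Lambda^2]<10$.
\end{corollary}
\begin{IEEEproof}
Proposition~\ref{prop_constants} gives $0<1-\kappa\le(8+\E[\Lambda^2])/9$, and $\rho<1$ for almost every $\sigma^2$.
\end{IEEEproof}

Zero-mean i.i.d.\ Gaussian matrices have $\E[\Lambda^2]=1+1/\delta$, and matrices with $\bm A\bm A^\T=\delta^{-1}\bm I$ have $\E[\Lambda^2]=1/\delta$. They need no damping when $\delta>1/9$ and $\delta>1/10$, respectively. If $\kappa\le0$, the choice $\theta=1/(1-\kappa)$ gives $\kappa_\theta=0$. Every rate $r>\sqrt\rho$ is then attained, which is optimal by Theorem~\ref{thm_main}.

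\subsection{Sharpness of the Threshold}
Given $T$ and $\epsilon_0$, call a run of the algorithm \emph{confined} if it never breaks down and $|v_t-v_*|\le\epsilon_0$ for all $t\ge T$.

\begin{theorem}[Instability]\label{thm_unstable}
Suppose that Assumptions~\ref{as1}--\ref{as4} hold, that $\rho<1$, and that $\theta(1-\kappa)>2$. There is $\epsilon_0>0$ such that, for each sufficiently large $T$, the following holds eventually. If $v_T$ is replaced by a number $v$ and the algorithm is continued, then the run is confined for at most one value of $v$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_converse}.
\end{IEEEproof}

Beyond the threshold, an arbitrarily small continuously distributed perturbation of one scalar thus drives the algorithm away from the FP of state evolution. In the next example no perturbation is needed.

\begin{theorem}[Counterexample]\label{thm_example}
Let $X=\pm p^{-1/2}$ with probability $p/2$ each, and $X=0$ otherwise. Let $\bm A$ be right-orthogonally invariant with $\bm A\bm A^\T=\delta^{-1}\bm I$, and let $\bm w\sim\mathcal N(\bm0,\sigma^2\bm I)$, where
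\[
\delta^{-1}-1=\sigma^2=\frac1{32p}.
\]
For every sufficiently small rational $p>0$, the recursions (\ref{SE}) have a unique FP, with $\rho\le1/2$ and $\kappa\le-3$. Furthermore, there is $\epsilon_1>0$ such that, eventually, undamped Bayes-optimal OAMP either breaks down or satisfies $\sup_t|v_t-\bar v_t|\ge\epsilon_1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_converse}.
\end{IEEEproof}

\section{Conclusions}\label{sec6}
When $\rho<1$, the convergence of state evolution proved in \cite{Takeuchi22} carries over to the algorithm in large finite systems if $\theta(1-\kappa)<2$, and the algorithm is unstable if $\theta(1-\kappa)>2$. Since $\rho<1$ is generic and $\kappa<1$ always holds, damping a single scalar suffices for every admissible prior and spectrum and almost every noise variance.

Several questions remain. The marginal cases $\rho=1$ and $\theta(1-\kappa)=2$ are not covered. The proof does not quantify how large $N$ must be. The converse results show that the variance message leaves a neighborhood of $v_*$, but they do not describe what happens afterwards. It would also be useful to treat mismatched denoisers and damping of the mean messages.

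\appendices
\section{Products of Haar and Deterministic Matrices}\label{app_Haar}
We use three published results.
\begin{itemize}
\item[(R1)] \emph{Strong asymptotic freeness}~\cite[Sec.~4]{Fan21}. Let $\bm Z$ be an $N\times N$ Gaussian orthogonal ensemble (GOE) matrix with off-diagonal variance $1/N$. Let $\bm Y$ be a finite tuple of deterministic matrices with uniformly bounded norms, and let $\mathsf s$ be a standard semicircular element free from $(\mathbb C^{N\times N},\tr)$. For every self-adjoint polynomial $Q$ and $\gamma>0$, the spectrum of $Q(\bm Z,\bm Y)$ eventually lies within distance $\gamma$ of the spectrum of $Q(\mathsf s,\bm Y)$.
\item[(R2)] \emph{Conjugation by a semicircular element}~\cite[Secs.~1.6--1.10]{Nica96}. The family $\{\mathsf s\bm Y_i\mathsf s\}$ is free from $\{\bm Y_i\}$. For a projection $\bm P$ with $\tr\bm P=y<1$, the element $\mathsf s\bm P\mathsf s$ is free Poisson, with mass $1-y$ at zero and mass $y$ on $[(1-\sqrt y)^2,(1+\sqrt y)^2]$.
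\item[(R3)] \emph{Concentration}~\cite[Ch.~5]{Meckes19}. On either component of the orthogonal group of order $N$, a function that is $L$-Lipschitz in the Frobenius norm exceeds its median by $\gamma$ with probability at most $C_0e^{-c_0N\gamma^2/L^2}$, where $C_0$ and $c_0$ are universal.
\end{itemize}

\begin{lemma}\label{lem_Haar}
Fix $n$ and $a,b>0$. Let $\bm O$ be an $N\times N$ Haar orthogonal matrix. Let $\bm S,\bm D_1,\ldots,\bm D_n$ be deterministic real symmetric matrices with norms at most $L$ and normalized traces tending to zero, such that $\tr\bm S^2\le a^2$ and $\tr\bm D_i^2\le b^2$. Put $\bm\Omega=\bm O\bm S\bm O^\T\bm D_n\cdots\bm O\bm S\bm O^\T\bm D_1$.
\begin{itemize}
\item We have $\|\bm\Omega\|\le(4n+1)L\max\{a^{-1},b^{-1}\}(ab)^n+o_P(1)$.
\item Let $\bm\Omega'$ be a product of consecutive factors of $\bm\Omega$ that includes at least one $\bm O$ or $\bm O^\T$. Then $\langle\bm e,\bm\Omega'\bm e'\rangle=o_P(1)$ for deterministic $\bm e,\bm e'$ bounded in $\|\cdot\|_N$.
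\end{itemize}
\end{lemma}
\begin{IEEEproof}
We first recall a Haagerup-type inequality~\cite{Haagerup79,Ricard06} with its proof. Let $x_1,\ldots,x_k$ be centered self-adjoint elements taken alternately from two free tracial algebras. On the free product Hilbert space, let $p_i$ project onto the reduced words that begin in the algebra of $x_i$. Then $(1-p_i)x_i(1-p_i)=0$. Hence $x_i=c_i+d_i+c_i^*$, where $c_i=p_ix_i(1-p_i)$ has norm $\|x_i\|_2$ and $d_i=p_ix_ip_i$. Since $p_ip_{i+1}=0$, in a non-zero term of the expanded product a factor $d_i$ or $c_i^*$ can only be followed by $c_{i+1}^*$. There are $2k+1$ such terms, each with at most one $d_i$. Thus
\begin{equation}\label{Haagerup}
\|x_1\cdots x_k\|\le(2k+1)\max_j\Big\{\|x_j\|\prod_{i\ne j}\|x_i\|_2\Big\}.
\end{equation}

We next express $\bm O\bm S\bm O^\T$ through a GOE matrix, in the spirit of \cite{Collins14}. Round the eigenvalues of $\bm S$ to a grid of width $\gamma$ with $m$ points, which changes $\bm\Omega$ by $O(\gamma)$. List the most frequent value last. Passing to subsequences, we may assume $\bm S=\sum_{j=1}^ms_j(\bm P_j-\bm P_{j-1})$, with fixed $s_j$ and nested projections such that $\bm P_0=\bm 0$, $\bm P_m=\bm I$, and $\tr\bm P_j\le1-1/m$ for $j<m$.

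Conjugate all $\bm P_j$ by one Haar matrix independent of $\bm Z$ to obtain $\bm P_j'$. Let $\bm\Pi_j$ project onto the range of $\bm Z\bm P_j'$. The $\bm\Pi_j$ are nested, have the same ranks as the $\bm P_j$, and have an orthogonally invariant joint law. They are therefore distributed as $\{\bm O\bm P_j\bm O^\T\}$.

Condition on $\{\bm P_j'\}$. Apply (R1) and (R2) to $\bm P_j'\bm Z^2\bm P_j'+\bm I-\bm P_j'$. It follows that, for $j<m$, the non-zero eigenvalues of $\bm Z\bm P_j'\bm Z$ eventually lie in a fixed compact subset of $(0,\infty)$. Hence, to any prescribed accuracy in norm, $\bm\Pi_j$ is a fixed polynomial in $\bm Z\bm P_j'\bm Z$. The same polynomial in $\mathsf s\bm P_j'\mathsf s$ approximates the range projection $\pi_j$ of that element. By (R1),
\[
\|\bm\Omega\|\le\|x\bm D_n\cdots x\bm D_1\|+o_P(1),\qquad x=\sum_js_j(\pi_j-\pi_{j-1}),
\]
with $\pi_0=0$ and $\pi_m=1$. By (R2), $x$ has the same distribution as $\bm S$ and is free from $\{\bm D_i\}$. Centering the factors costs $O(\gamma)+o(1)$. Applying (\ref{Haagerup}) and letting $\gamma\to0$ proves the first claim.

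For the second claim, absorb the outer deterministic factors into $\bm e$ and $\bm e'$, and apply the remaining factors to $\bm e'$ one at a time. We show by induction that the $j$th orthogonal factor returns $c_j\bm g_j$ up to an error $o_P(1)$ in $\|\cdot\|_N$. Here $c_j$ is bounded and determined by the past, and $\bm g_j$ is a standard Gaussian vector independent of the past. This is clear for $j=1$.

The next input is $c_j\bm D\bm g_j+o_P(1)$ for a deterministic $\bm D$ with $\tr\bm D\to0$. It is asymptotically orthogonal to $\bm g_j$ and to all earlier inputs and outputs. So it is asymptotically orthogonal to the subspace, of bounded dimension, on which the next orthogonal factor has been revealed. Conditionally on the past, that factor acts as a Haar isometry on the complement of this subspace. This completes the induction. The last Gaussian vector is asymptotically orthogonal to $\bm e$, which proves the claim.
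\end{IEEEproof}

\section{Proof of Proposition~\ref{prop_response}}\label{app_response}
As in \cite{Celentano24}, we study a neighborhood of a late iterate by conditioning on the preceding iterations. The object to be bounded here is a long product of non-symmetric Jacobians. State evolution controls it on the subspace already explored, and Lemma~\ref{lem_Haar} controls it on the complement. A covering argument then makes the bound uniform over $\cU$.

The quantities below depend on $(N,T,\epsilon)$ and on free choices, such as points of $\cU$ or unit vectors. We write $a\lesssim b$ if for every $\gamma>0$ there are deterministic $\epsilon$ and $T_0$ such that, for each $T\ge T_0$, eventually $a\le b+\gamma$ for all the free choices. We write $a\approx b$ if the norm of $a-b$ is $\lesssim0$, using $\|\cdot\|_N$ for vectors. The relation $\approx$ is preserved under a fixed number of products of bounded factors. Constants in this appendix do not depend on $N$, $T$, or $\epsilon$.

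\subsection{Jacobians}
Let $g_v(\lambda)=\sqrt\lambda/\{c_N(v)(\sigma^2+v\lambda)\}$. Module A maps $(\bm q,v)$ to $u=1/c_N(v)-v$ and
\[
\bm h=\bm V\{\bm b+g_v(\bm\lambda)(\tilde{\bm w}-\sqrt{\bm\lambda}\,\bm b)\},\qquad\bm b=\bm V^\T\bm q.
\]
With $g=g_{v_*}$ and $\dot g=\partial_vg_v|_{v=v_*}$, define
\[
\bm D_\rA=\bm I-\mathrm{diag}(\sqrt{\bm\lambda}\,g(\bm\lambda)),\quad
\bm\Gamma=\bm V\bm D_\rA\bm V^\T,\quad
\dot{\bm m}=\dot g(\bm\lambda)(\tilde{\bm w}-\sqrt{\bm\lambda}\,\bm b_T),\quad
\dot{\bm h}=\bm V\dot{\bm m}.
\]
We have $\tr\bm D_\rA=0$ and $\tr\bm D_\rA^2\ato\alpha_\rA$. The function $g_v$ and its first two derivatives in $v$ are uniformly bounded near $v_*$. Hence, on $\cU$,
\[
\bm h\approx\bm h_T,\quad u\approx u_*,\quad\partial_{\bm q}\bm h\approx\bm\Gamma,\quad\partial_v\bm h\approx\dot{\bm h},\quad\partial_vu\approx\alpha_\rA.
\]

Module B gives $F=\bm h+\psi/\hat J$ and $G=1/\hat J-u$, where $\hat J=-\langle\psi'\rangle$ and the functions are evaluated at $(\bm x+\bm h;u)$. Its derivatives are
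\[
\partial_{\bm h}F=\bm D+\frac{\psi(\psi'')^\T}{N\hat J^2},\quad
\partial_uF=\frac{\dot\psi}{\hat J}+\frac{\langle\dot\psi'\rangle\psi}{\hat J^2},\quad
\partial_{\bm h}G=\frac{\langle\psi'',\cdot\,\rangle}{\hat J^2},\quad
\partial_uG=\frac{\langle\dot\psi'\rangle}{\hat J^2}-1,
\]
with $\bm D=\bm I+\mathrm{diag}(\psi')/\hat J$. At $u=u_*$, define the scalar functions
\begin{equation}\label{chi}
d=1+\frac{\psi'}J,\qquad\chi=\frac{\dot\psi}J+\frac{\E[\dot\psi']}{J^2}\psi.
\end{equation}
Let $\bm\psi$, $\bm a$, $\bm\chi$, and the diagonal of $\bm D_*$ be the values of $\psi$, $\psi''/J^2$, $\chi$, and $d$ at $(\bm x+\bm h_T;u_*)$. Put $\bm R=N^{-1}\bm\psi\bm a^\T$ and $\bm K=\bm D+\bm R$.

The variables $X+H_T$ are uniformly square integrable over $T$. Lemma~\ref{lem_regular} and (\ref{continuity}) therefore give $\hat J\approx J>0$ and
\begin{equation}\label{Jacobians}
\partial_{\bm q}F\approx\bm K\bm\Gamma,\quad
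\partial_vF\approx\bm K\dot{\bm h}+\alpha_\rA\bm\chi,\quad
\partial_{\bm q}G\approx\langle\bm a,\bm\Gamma\,\cdot\,\rangle,\quad
\partial_vG\approx\langle\bm a,\dot{\bm h}\rangle+\kappa.
\end{equation}
In particular, $F$ and $G$ are smooth on $\cU$ with bounded first derivatives.

On the right-hand sides of (\ref{Jacobians}), only $\bm D$ depends on the point of $\cU$. It need not be close to $\bm D_*$ in operator norm. However, for any $\nu>0$, if $\epsilon$ is small and $T$ is large, it eventually belongs to
\[
\mathcal D_\nu=\{\bm D\ \hbox{diagonal}:\ \tr\bm D=0,\ \|\bm D\|\le L,\ \tr(\bm D-\bm D_*)^2\le\nu\}.
\]
In the next two subsections, $\bm K_i=\bm D_i+\bm R$ with arbitrary $\bm D_i\in\mathcal D_\nu$, and $\nu$ takes the place of $\epsilon$ in the definition of $\lesssim$.

\subsection{The Explored Subspace}
Let $\mathcal Q$ and $\mathcal H$ be the spans of $\{\bm q_t\}_{t\le T}$ and $\{\bm h_t\}_{t\le T}$. Let $\PQ$, $\PH$, and $\bm P$ project onto $\mathcal Q$, $\mathcal H$, and $\mathcal Q+\mathcal H$. Put $\ell(\bm\zeta)=\langle\bm h_T,\bm\zeta\rangle$.

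The Gram matrices have positive definite limits. Thus Theorem~\ref{thm_SE} gives $\bm P\approx\PQ+\PH$, and it applies uniformly over unit vectors in $\mathcal Q$ and $\mathcal H$. Each expectation below involves at most three of the resulting Gaussian variables and is continuous in their covariance matrix. Up to $\approx$, we may therefore replace $(\bar u_T,\bar v_T)$ by $(u_*,v_*)$.

\begin{lemma}\label{lem_relations}
For $\bm\zeta\in\mathcal Q$ with $\|\bm\zeta\|_N=1$,
\begin{equation}\label{relA}
\PQ\bm\Gamma\bm\zeta\approx\bm0,\qquad\|\bm\Gamma\bm\zeta\|_N\lesssim\sqrt{\alpha_\rA},\qquad\ell(\bm\Gamma\bm\zeta)\approx\alpha_\rA\langle\bm q_T,\bm\zeta\rangle.
\end{equation}
For $\bm\zeta\in\mathcal H$ with $\|\bm\zeta\|_N=1$ and $\tilde{\bm K}\in\{\bm K,\bm K^\T\}$,
\begin{equation}\label{relB}
\PH\tilde{\bm K}\bm\zeta\approx\bm0,\qquad\|\tilde{\bm K}\bm\zeta\|_N\lesssim\sqrt{\alpha_\rB}+L|\ell(\bm\zeta)|,\qquad\langle\bm q_T,\tilde{\bm K}\bm\zeta\rangle\approx\alpha_\rB\ell(\bm\zeta),
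\end{equation}
and $|\langle\bm a,\bm\zeta\rangle|\lesssim L|\ell(\bm\zeta)|$. Finally,
\begin{equation}\label{relC}
\PQ\dot{\bm h}\approx\bm0,\qquad\ell(\dot{\bm h})\approx0,\qquad\PH\bm\chi\approx\bm0,\qquad\langle\bm q_T,\bm\chi\rangle\approx0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $\bm\zeta\in\mathcal Q$, the vector $\bm V^\T\bm\zeta$ corresponds to a standard Gaussian variable independent of $(\Lambda,\tilde W)$. The diagonal of $\bm D_\rA$ corresponds to $d_\rA=1-\sqrt\Lambda g$, which has mean zero and variance $\alpha_\rA$. The vector $\bm V^\T\bm h_T$ corresponds to $d_\rA B_T+g\tilde W$. These facts give (\ref{relA}).

Since $\E[\sqrt\Lambda g_v]=1$ for all $v$, we have $\E[\sqrt\Lambda\dot g]=0$. This gives $\PQ\dot{\bm h}\approx\bm0$ and
\[
\ell(\dot{\bm h})\approx-v_*\E[\sqrt\Lambda\dot g]+\E[g\dot g(\sigma^2+v_*\Lambda)]=u_*\E[\sqrt\Lambda\dot g]=0.
\]

For $\bm\zeta\in\mathcal H$, the pair $(\bm h_T,\bm\zeta)$ corresponds to a centered Gaussian pair $(H,Y)$ independent of $X$, with $\E[Y^2]=1$ and $\E[HY]=\ell=\ell(\bm\zeta)$. Truncating $\bm\zeta$ at a large level, which can be chosen independently of $T$, shows that $(\bm D-\bm D_*)\bm\zeta\approx\bm0$. By (\ref{covariance}), $\bm q_T\approx\bm q_{T+1}$. Thus $\bm q_T$ corresponds to $Q=H+\psi(S)/J$, where $S=X+H$. Integration by parts and $1/J=u_*+v_*$ give
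\begin{equation}\label{Stein}
\E[Y\varphi(S)]=\ell\,\E[\varphi'],\qquad\E[Q\varphi(S)]=-v_*\E[\varphi'].
\end{equation}
The first identity bounds $\langle\bm a,\bm\zeta\rangle$. Since $\E[\chi']=0$, the two identities give the last two relations in (\ref{relC}).

Put $\mu=\E[\psi''']$. By (\ref{Stein}), $\bm K\bm\zeta$ corresponds to $d(S)Y+\ell\mu\psi/J^2$, and $\bm K^\T\bm\zeta$ corresponds to $d(S)Y-\ell\psi''/J$. Both have the form $d(S)Y+\ell\varphi(S)$ with $\E[\varphi']=-\mu/J$. We also have $\E[d]=0$, $\E[d^2]=\alpha_\rB$, $\E[d'']=\mu/J$, and $\partial Q/\partial H=d$. If $(Y',\ell')$ corresponds to a second unit vector in $\mathcal H$, Gaussian integration by parts yields
\begin{align*}
\E[Y'\{d(S)Y+\ell\varphi\}]&=\E[YY']\E[d]+\ell\ell'\E[d'']+\ell\ell'\E[\varphi']=0,\\
\E[Q\{d(S)Y+\ell\varphi\}]&=\ell\,\E[d^2]+\ell\,\E[Q(d'+\varphi)]=\ell\alpha_\rB.
\end{align*}
These are the first and third relations in (\ref{relB}). For the second, write $Y=\ell H/u_*+Y^\perp$, where $Y^\perp$ is independent of $(X,H)$ and has variance at most one.
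\end{IEEEproof}

\begin{lemma}\label{lem_compressed}
Let $\bm M_i=\bm P\bm\Gamma\bm P\bm K_i\bm P$. There is $C$ such that, for every fixed $n\ge0$,
\[
\|\bm M_n\cdots\bm M_1\|\lesssim C(n+1)\rho^{n/2},\qquad
\langle\bm a,\bm M_n\cdots\bm M_1\bm\zeta\rangle\approx0\quad\hbox{for }\bm\zeta\in\{\bm P\dot{\bm h},\ \bm P\bm\Gamma\bm P\bm\chi\}.
\]
\end{lemma}
\begin{IEEEproof}
Consider matrices of the form $\bm X=\PH\bm\Gamma\PQ\tilde{\bm K}\PH$. For bounded $\bm\zeta\in\mathcal H$, Lemma~\ref{lem_relations} gives
\begin{equation}\label{onestep}
\ell(\bm X\bm\zeta)\approx\rho\,\ell(\bm\zeta),\qquad\|\bm X\bm\zeta\|_N\lesssim\sqrt\rho\,\|\bm\zeta\|_N+L|\ell(\bm\zeta)|.
\end{equation}
A product of $j$ such matrices thus has norm $\lesssim\rho^{j/2}+L\sum_{i<j}\rho^{(j-1-i)/2}\rho^i\le C\rho^{j/2}$.

By the first relations in (\ref{relA}) and (\ref{relB}), $\bm M_i$ is approximately block triangular:
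\[
\PQ\bm M_i\PH\approx\bm0,\qquad\PH\bm M_i\PH\approx\PH\bm\Gamma\PQ\bm K_i\PH,\qquad\PQ\bm M_i\PQ\approx\PQ\bm\Gamma\PH\bm K_i\PQ.
\]
The first diagonal block has the form $\bm X$. The transpose of a product of $j$ blocks of the second kind contains $j-1$ consecutive factors of the form $\bm X$, with $\tilde{\bm K}=\bm K_i^\T$. Hence products of $j$ diagonal blocks of either kind have norm $\lesssim C\rho^{j/2}$. The remaining off-diagonal block is bounded and occurs at most once in each term of the triangular product. This proves the first claim.

By (\ref{relA}) and (\ref{relC}), both choices of $\bm\zeta$ satisfy $\bm\zeta\approx\PH\bm\zeta$ and $\ell(\bm\zeta)\approx0$. The triangular form and (\ref{onestep}) show that each $\bm M_i$ preserves these two properties. The bound on $\langle\bm a,\cdot\rangle$ in Lemma~\ref{lem_relations} gives the second claim.
\end{IEEEproof}

\subsection{The Whole Space}
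\begin{lemma}\label{lem_full}
For $r_1\in(\sqrt\rho,1)$ there is $C$ such that, for every fixed $n\ge0$,
\begin{gather}
\|\bm K_n\bm\Gamma\cdots\bm K_1\bm\Gamma\|\lesssim C(n+1)^2r_1^n,\label{full1}\\
|\langle\bm a,\bm\Gamma\bm K_n\cdots\bm\Gamma\bm K_1\bm\zeta\rangle|\lesssim0\quad\hbox{for }\bm\zeta\in\{\dot{\bm h},\ \bm\Gamma\bm\chi\}.\label{full2}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Let $\mathcal F$ be generated by $\bm x,\bm w,\tilde{\bm w},\bm U,\bm\Sigma$, and $\{\bm b_t,\bm h_t\}_{t\le T}$. The conditioning lemma for Haar matrices~\cite{Rangan19,Takeuchi20} states that, given $\mathcal F$,
\[
\bm V=\bm E+\bm W,\qquad\bm E=\bm P\bm V,\qquad\bm W=\bm\Phi_\rB\bm O\bm\Phi_\rA^\T.
\]
Here $\bm O$ is Haar, of order $N-2T-2$ eventually. The columns of $\bm\Phi_\rB$ and $\bm\Phi_\rA$ are $\mathcal F$-measurable orthonormal bases of the complements of $\mathcal Q+\mathcal H$ and $\bm V^\T(\mathcal Q+\mathcal H)$. The objects $\bm E$, $\bm R$, $\bm a$, $\bm\chi$, $\dot{\bm m}$, and $\mathcal D_\nu$ are also $\mathcal F$-measurable. Fix a realization of the conditioning data, for all $N$, on which Theorem~\ref{thm_SE} holds.

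\emph{One tuple.} First let $\bm D_1,\ldots,\bm D_n\in\mathcal D_\nu$ be chosen without reference to $\bm O$. The compressions $\bm\Phi_\rA^\T\bm D_\rA\bm\Phi_\rA$ and $\bm\Phi_\rB^\T\bm D_i\bm\Phi_\rB$ have normalized traces $O(T/N)$. Fix $a>\sqrt{\alpha_\rA}$ and $b>\sqrt{\alpha_\rB}$ with $ab<r_1$. For small $\nu$ and large $T$, Lemma~\ref{lem_Haar} applies to these compressions with this $a$ and $b$.

Substitute $\bm V=\bm E+\bm W$ and $\bm K_i=\bm D_i+\bm R$ into the $n$ periods $\bm K_i\bm V\bm D_\rA\bm V^\T$ of (\ref{full1}), and expand. Call the factors $\bm E$, $\bm E^\T$, and $\bm R$ \emph{thin}. They have bounded norms, and ranks at most $2T+2$. By the second part of Lemma~\ref{lem_Haar}, any term in which $\bm W$ or $\bm W^\T$ occurs between two successive thin factors has norm $o_P(1)$.

Group the other terms by the positions of their first and last thin factors. There are $O((n+1)^2)$ groups, counting the term without thin factors as one group. Apart from at most two periods, the sum over a group is a product of three runs of consecutive periods. The two outer runs consist of periods $\bm D_i\bm W\bm D_\rA\bm W^\T$. The inner run consists of periods $\bm K_i\bm E\bm D_\rA\bm E^\T=\bm K_i\bm P\bm\Gamma\bm P$. The first part of Lemma~\ref{lem_Haar} bounds an outer run of length $j$ by $Cr_1^j+o_P(1)$. Lemma~\ref{lem_compressed} shows that an inner run of length $j$ has norm $\lesssim Cr_1^j$. Summing over the groups gives the bound in (\ref{full1}).

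Expand (\ref{full2}) in the same way, with $\bm a$ and $\dot{\bm m}$ or $\bm\chi$ acting as thin factors at the two ends. Every term containing $\bm W$ or $\bm W^\T$ is $o_P(1)$. What remains is the inner product in Lemma~\ref{lem_compressed}.

Consequently, given $\gamma>0$, for small $\nu$ and large $T$ each left-hand side in (\ref{full1}) and (\ref{full2}) is at most its claimed bound plus $\gamma$, with conditional probability tending to one. The sequence of tuples was arbitrary, so this convergence is uniform over $\mathcal D_\nu^n$.

\emph{All tuples.} Each left-hand side is $L_n$-Lipschitz in $\bm O$ and in each $\bm D_i$ for the operator norm, where $L_n$ depends on neither $T$ nor $\nu$. For large $N$, its median on either component of the orthogonal group is at most the bound plus $\gamma$. By (R3), it exceeds the bound by $2\gamma$ with conditional probability at most $e^{-cN}$. The constant $c=c(n,\gamma)>0$ also depends on neither $T$ nor $\nu$.

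Put $\gamma'=\gamma/\{(n+1)L_n\}$. A member of $\mathcal D_\nu$ differs from $\bm D_*$ by more than $\gamma'/2$ in at most $\nu'N$ diagonal positions, where $\nu'=4\nu/(\gamma')^2$. Classify the members by this set of positions and by their values there, rounded to a grid of width $\gamma'$. One representative from each class gives a $\gamma'$-net of $\mathcal D_\nu$ in operator norm. Its size is at most
\[
\sum_{j\le\nu'N}\binom Nj\Big(\frac{2L}{\gamma'}+2\Big)^j\le e^{cN/\{2(n+1)\}}
\]
when $\nu$ is small enough. By a union bound, all three estimates hold on $\mathcal D_\nu^n$ with error $3\gamma$, outside an event $\mathcal E_N$ that eventually satisfies $\Pr(\mathcal E_N|\mathcal F)\le3e^{-cN/2}$.

The events $\mathcal E_N\cap\{\Pr(\mathcal E_N|\mathcal F)\le3e^{-cN/2}\}$ have summable probabilities. The Borel--Cantelli lemma completes the proof.
\end{IEEEproof}

\subsection{Completion of the Proof}
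Choose $\sqrt\rho<r_1<r_2<r$, and then $k\ge1$ such that the bound in (\ref{full1}) for $n=k$ is at most $r_2^k/2$. By (\ref{Jacobians}), for small $\epsilon$ and large $T$, eventually every product of $k$ matrices $\partial_{\bm q}F$ at arbitrary points of $\cU$ has norm at most $r_2^k$. Splitting a longer product into blocks of length $k$ gives
\begin{equation}\label{products}
\|\partial_{\bm q}F(z_n)\cdots\partial_{\bm q}F(z_1)\|\le Cr_2^n\quad\hbox{for all $n$ and all $z_j\in\cU$.}
\end{equation}
We also claim that, for all $n\ge1$,
\begin{equation}\label{impulse}
|\partial_vG(z_0)-\kappa|\le\eta,\qquad
|\partial_{\bm q}G(z_n)\,\partial_{\bm q}F(z_{n-1})\cdots\partial_{\bm q}F(z_1)\,\partial_vF(z_0)|\le\eta r^n.
\end{equation}
For $n$ beyond a deterministic $n_0$, this follows from (\ref{products}) and $r_2<r$. The finitely many other cases follow from (\ref{Jacobians}) and (\ref{full2}), after decreasing $\epsilon$ and increasing $T_0$.

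The expressions in (\ref{products}) and (\ref{impulse}) are affine in each derivative, and $\cU$ is convex. The bounds therefore remain valid when each derivative is averaged over a segment in $\cU$. Let an overline with index $j$ denote the average over the segment from $z_j'$ to $z_j$. Then
\[
F(z_j)-F(z_j')=\overline{\partial_{\bm q}F}_j\Delta\bm q_j+\overline{\partial_vF}_j\Delta v_j,\qquad
G(z_j)-G(z_j')=\overline{\partial_{\bm q}G}_j\Delta\bm q_j+\overline{\partial_vG}_j\Delta v_j.
\]
Iterating $\Delta\bm q_{j+1}=F(z_j)-F(z_j')+\bm e_{j+1}$ and using (\ref{products}) and (\ref{impulse}) proves (\ref{responseF}) and (\ref{responseG}).

\section{Proof of Theorem~\ref{thm_main}}\label{app_main}
By Proposition~\ref{prop_constants}, $\kappa<1$. Hence $\theta(1-\kappa)<2$ implies $|\kappa_\theta|<1$. Choose $r_1$ with $\max\{\sqrt\rho,|\kappa_\theta|\}<r_1<r$. Apply Proposition~\ref{prop_response} with rate $r_1$ and $\eta=(r-r_1)(1-r_1/r)/2$, and fix the resulting $C$ and $\epsilon$.

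By (\ref{ratio}), $\bar v_t-v_*=O(r^{2t})$. Theorem~\ref{thm_SE} gives $\|\bm q_{T+1}-\bm q_T\|_N^2\ato\bar v_T-\bar v_{T+1}$. So there is $C_0$ such that $d_T=C_0r^T$ eventually bounds each of
\[
\|\bm q_{T+1}-\bm q_T\|_N,\quad|v_{T+1}-v_T|,\quad|v_T-v_*|,\quad\sup_{n\ge0}r^{-n}|\bar v_{T+n+2}-2\bar v_{T+n+1}+\bar v_{T+n}|.
\]
Put $C_1=2(C+1)/(r-r_1)$ and $C_2=1+Cr^{-1}\{1+C_1/(1-r_1/r)\}$. Fix $T\ge T_0$ so large that $(1+C_1+C_2)d_T/(1-r)\le\epsilon$.

We compare the run with its own shift. Let $\Delta\bm q_j=\bm q_{T+j+1}-\bm q_{T+j}$ and $\Delta v_j=v_{T+j+1}-v_{T+j}$. We prove by induction that
\begin{equation}\label{induction}
|\Delta v_j|\le C_1d_Tr^j,\qquad\|\Delta\bm q_j\|_N\le C_2d_Tr^j.
\end{equation}
This holds for $j=0$. Suppose that it holds for $j\le n$. By the choice of $T$, the states at times $T,\ldots,T+n+1$ lie in $\cU$. Proposition~\ref{prop_response} then applies with $\bm e_j=\bm0$ for $j\ge1$. From (\ref{damping}) and (\ref{responseG}),
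\begin{align*}
|\Delta v_{n+1}|&\le|\kappa_\theta||\Delta v_n|+Cd_Tr_1^n+\eta\sum_{j=0}^nr_1^{n-j}|\Delta v_j|+d_Tr^n\\
&\le\Big\{r_1C_1+C+1+\frac{r-r_1}2C_1\Big\}d_Tr^n=C_1d_Tr^{n+1}.
\end{align*}
Similarly, (\ref{responseF}) gives $\|\Delta\bm q_{n+1}\|_N\le C\{1+C_1/(1-r_1/r)\}d_Tr^n\le C_2d_Tr^{n+1}$. This proves (\ref{induction}).

Thus the run stays in $\cU$, never breaks down, and converges geometrically. Since $\bar v_{t+1}-\bar v_t\to0$, the limit satisfies $\bm q=F(\bm q,v)$ and $v=G(\bm q,v)$. By Lemma~\ref{lem_regular}, the estimate is a Lipschitz function of the state on $\cU$, with a constant independent of $N$. This gives (\ref{geometric}) for $t\ge T$. The earlier states are eventually bounded by Theorem~\ref{thm_SE}, so a larger constant covers $t<T$.

By (\ref{geometric}), the supremum in (\ref{uniform}) over $t\ge t_0$ is at most the term at $t_0$ plus $O(r^{t_0})$. The terms with $t\le t_0$ vanish as $N\to\infty$ by Theorem~\ref{thm_SE}. Letting $t_0\to\infty$ proves (\ref{uniform}).

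Finally, (\ref{covariance}) gives $\|\bm q_t-\bm q_s\|_N^2\ato\bar v_t-\bar v_s$ for $s>t$, and (\ref{geometric}) allows us to let $s\to\infty$. By (\ref{ratio}), $(\bar v_t-v_*)^{1/(2t)}\to\sqrt\rho$. This excludes every rate below $\sqrt\rho$.

\section{Proofs of Theorems~\ref{thm_unstable} and \ref{thm_example}}\label{app_converse}
\subsection{Proof of Theorem~\ref{thm_unstable}}
Here $\kappa_\theta<-1$. Apply Proposition~\ref{prop_response} with any $r\in(\sqrt\rho,1)$ and $\eta=(1-r)(|\kappa_\theta|-1)/2$.

For later use, we allow runs \emph{with error $e$}. Such a run starts at time $T$ with a mean error within distance $e$ of $\bm q_T$ and an arbitrary variance message. While it is in $\cU$, it obeys the update rules up to additive errors of size at most $e$.

We first show that confined runs stay in $\cU$. Define a reference sequence with frozen variance by $\bm q_0^\circ=\bm q_T$ and $\bm q_{j+1}^\circ=F(\bm q_j^\circ,v_T)$. Comparing it with its shift through (\ref{responseF}) gives
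\[
\|\bm q_{j+1}^\circ-\bm q_j^\circ\|_N\le Cr^j\|\bm q_{T+1}-\bm q_T\|_N
\]
as long as it remains in $\cU$. For large $T$, induction shows that it stays within $\epsilon/2$ of $\bm q_T$. Now take a confined run with error $e\le\epsilon_0$, and let $T$ be so large that $|v_T-v_*|\le\epsilon_0$ eventually. By (\ref{responseF}) and induction, this run stays within $C\epsilon_0$ of the reference sequence, provided that $C\epsilon_0\le\epsilon/2$ and $\epsilon_0\le\epsilon$. Fix such an $\epsilon_0$, which does not depend on $T$. The run then remains in $\cU$ forever.

Take two confined runs with error $e\le\epsilon_0$, and let $D=\sup_{t\ge T}|\Delta v_t|\le2\epsilon_0$. By (\ref{damping}) and (\ref{responseG}),
\[
|\kappa_\theta||\Delta v_t|\le|\Delta v_{t+1}|+\frac{\eta D}{1-r}+Ce.
\]
Taking the supremum over $t$ gives $(|\kappa_\theta|-1)D/2\le Ce$. Hence
\begin{equation}\label{rigidity}
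\sup_{t\ge T}|\Delta v_t|\le Ce.
\end{equation}
Runs obtained by replacing $v_T$ have error zero. If two of them are confined, their values at time $T$ therefore coincide.

\subsection{Proof of Theorem~\ref{thm_example}}
\emph{The constants.} Put $\alpha=1/(32p)$. In this model, $\alpha_\rA(v)=\alpha$ and $\phi_\rA(v)=\alpha(1+v)$. For $v\in[0,1]$ and $u=\phi_\rA(v)$, let $a^2=1/(pu)\in[16,32]$. Relative to the standard Gaussian law, $S/\sqrt u$ has density $1+pg(z)$, where $g(z)=e^{-a^2/2}\cosh(az)-1$.

Let $\Xi=\log(1+pg)$. For $p\le1/2$ and $1\le j\le4$, we have $\Xi^{(j)}=pg^{(j)}+O(p^2e^{C|z|})$ uniformly in $a$. The standard Gaussian means of $g''$ and $g^{(4)}$ are $a^2$ and $a^4$. Using the first expression in (\ref{beta}), we obtain
\[
uJ(u)=1-pa^2+O(p^2),\qquad\alpha_\rB(u)=O(p^2),\qquad\beta(u)=-\tfrac12pa^4+O(p^2).
\]
In particular, $\alpha\beta(u)=-a^4/64+O(p)$. For small $p$ and all $v\in[0,1]$, it follows that
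\begin{equation}\label{example_bounds}
\alpha\,\alpha_\rB(u)\le\tfrac12,\qquad\alpha\,\beta(u)\le-3.
\end{equation}
All FPs of (\ref{SE}) lie in $(0,1)$, so the FP is unique, and $\rho\le1/2$ and $\kappa\le-3$.

\emph{Sensitivity of state evolution.} Replace $\bm w$ by $\sqrt\varsigma\bm w$ without changing the algorithm, and let $\partial$ denote differentiation in $\varsigma$. Module A becomes
\begin{equation}\label{rowA}
\bm h_t=(\bm I-\bm A^\T\bm A)\bm q_t+\sqrt\varsigma\bm A^\T\bm w,\qquad u_t=\alpha(1+v_t).
\end{equation}
Fix a finite horizon and take $\varsigma$ close to one. State evolution for mismatched vector AMP~\cite[Theorem 1]{Rangan19} states that $v_t\ato\bar v_t(\varsigma)$ and that $(\bm x,\bm h_t)$ converges empirically, with second moments, to $(X,\sqrt{\omega_t}Z)$. The recursions start from $\bar v_0=\tau_0=1$ and read
\begin{gather*}
\bar u_t=\alpha(1+\bar v_t),\qquad\omega_t=\alpha(\varsigma+\tau_t),\qquad j_t=-\E[\psi'(X+\sqrt{\omega_t}Z;\bar u_t)],\\
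\bar v_{t+1}=1/j_t-\bar u_t,\qquad\tau_{t+1}=\E\big[\{\sqrt{\omega_t}Z+\psi(X+\sqrt{\omega_t}Z;\bar u_t)/j_t\}^2\big].
\end{gather*}

Regard $\bar v_{t+1}$ and $\tau_{t+1}$ as functions of $(\bar u_t,\omega_t)$. Both equal $\phi_\rB$ on the diagonal $\omega_t=\bar u_t$. There, the partial derivative of $\bar v_{t+1}$ in $\bar u_t$ is $\beta(\bar u_t)$. That of $\tau_{t+1}$ is $2\E[Q\chi]=0$, by (\ref{chi}) and (\ref{Stein}) with $(\bar u_t,\bar v_{t+1})$ in place of $(u_*,v_*)$. Hence, at $\varsigma=1$, the quantities $k_t=\partial(\bar v_t-\tau_t)$ and $\partial\tau_t$ start at zero and satisfy
\[
k_{t+1}=\alpha\,\beta(\bar u_t)(k_t-1),\qquad\partial\tau_{t+1}=\alpha\,\alpha_\rB(\bar u_t)(1+\partial\tau_t).
\]
By (\ref{example_bounds}), $0\le\partial\tau_t\le1$, $|k_1|\ge3$, and $|k_{t+1}|\ge2|k_t|$ for $t\ge1$. Therefore $|\partial\bar v_t(1)|\to\infty$ as $t\to\infty$.

\emph{Sensitivity of the algorithm.} Call a message $\bm a(\varsigma)$ \emph{regular} if $\|\partial\bm a(1)\|_N$ is eventually bounded by a constant and, almost surely,
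\[
\lim_{\gamma\to0}\limsup_{N\to\infty}\sup_{|\varsigma-1|\le\gamma}\|\partial\bm a(\varsigma)-\partial\bm a(1)\|_N=0.
\]
Use the same definition for scalar messages. The initial messages are regular. If $(\bm q_t,v_t)$ is regular, then so is $(\bm h_t,u_t)$ by (\ref{rowA}). Thus $\partial\bm h_t(1)$ is approximated arbitrarily well by $\{\bm h_t(1+\gamma)-\bm h_t(1)\}/\gamma$ with a small fixed $\gamma$. By state evolution, the elements of this quotient are uniformly square integrable as $N\to\infty$. The same is therefore true of $\partial\bm h_t(1)$.

Now use the derivatives of module B listed in Appendix~\ref{app_response}. By (\ref{continuity}), all their terms except $\bm D$ are equicontinuous in norm at $\varsigma=1$. The matrix $\bm D(\varsigma)-\bm D(1)$ is bounded, and the normalized trace of its square is small. Its product with $\partial\bm h_t(1)$ is then small by truncation. Hence $(\bm q_{t+1},v_{t+1})$ is regular.

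Regularity and the convergence $v_t(\varsigma)\ato\bar v_t(\varsigma)$ imply $\partial v_t(1)\ato\partial\bar v_t(1)$ for every fixed $t$.

\emph{Departure.} Take $\epsilon_0$ and $T$ as in the proof of Theorem~\ref{thm_unstable}, with $\bar v_T-v_*\le\epsilon_0/2$. For a fixed large $N$, suppose that the run is confined for $\varsigma=1$ and for a sequence of values $\varsigma\ne1$ tending to one. By (\ref{rowA}), the run at $\varsigma$ is a run of the original system with error $\|\bm q_T(\varsigma)-\bm q_T(1)\|_N+L|\varsigma-1|$. Divide (\ref{rigidity}) by $|\varsigma-1|$ and let $\varsigma\to1$. This gives
\[
|\partial v_t(1)|\le C(\|\partial\bm q_T(1)\|_N+L)\le C_T\quad\hbox{for all }t\ge T,
\]
with a deterministic $C_T$. For a fixed $t\ge T$ with $|\partial\bar v_t(1)|>C_T+1$, this inequality eventually fails.

Eventually, then, the actual run can be confined only if $\bm w$ is isolated among the noise vectors on its ray that produce confined runs. Given $\bm A$, $\bm x$, and the direction of $\bm w$, there are only countably many such isolated points, while the length of $\bm w$ has a density. This event has probability zero for every $N$. Thus the run is eventually not confined, which proves the theorem with $\epsilon_1=\epsilon_0/2$.

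\end{document}
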